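# Zero-temperature magnetism of the periodic Anderson model on the Bethe lattice: rigorous results at every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric periodic Anderson model on the Bethe lattice of any connectivity $z\ge3$, realized by bipartite expander graphs of growing girth. Let $D$ be the half-bandwidth. For $U\ge D$ we prove that the ground state has Néel long-range order when $V^2/U\le c_1D$, and none when $V^2/U\ge C_1D$. The constants depend on neither $U$ nor $z$. This establishes, up to constants, the law $V_c^2/U\approx\text{const}$ found numerically in infinite dimensions, and extends it to finite connectivity. We also obtain the leading term of the magnetic energy and prove that the staggered $f$ moment saturates as $V\to0$. No mean field approximation is made.

## I. Introduction

In the periodic Anderson model (PAM), a conduction band is coupled with amplitude $V$ to one $f$ orbital per site, and two electrons in the same $f$ orbital repel with energy $U$. It is the usual starting point for heavy fermion metals and Kondo insulators. Doniach [1] argued that the ground state of such systems is decided by a competition between the RKKY interaction, which orders the moments, and the Kondo effect, which screens them.

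Rozenberg [2] solved numerically the dynamical mean field equations [3] of the half-filled model on the Bethe lattice of infinite connectivity. At large $U$ he found a continuous transition from an antiferromagnet to a paramagnet on the line $V^2/U\approx0.075D$. Later calculations for the Kondo lattice support this picture [4–6]. The critical exchange $J\approx0.56D$ of Ref. [6] corresponds, through $J=8V^2/U$, to $V^2/U\approx0.07D$. Quantum Monte Carlo simulations find the same two phases in two dimensions [7].

Much less has been proved. The half-filled ground state is a unique singlet with spin correlations of antiferromagnetic sign [8], but this does not imply long-range order. Mishra and Senthilkumar [9] recently proved Néel order in the Hubbard model on $\mathbb Z^d$ at strong coupling. They start from a nearest-neighbor Heisenberg limit, whereas in the PAM the exchange is carried by a gapless band. On the paramagnetic side, the standard expansions around a gapped atomic limit [10] require the sum of the absolute hopping amplitudes at a site to be small. That sum grows as $D\sqrt z$, so these expansions say nothing in the limit studied in Ref. [2].

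In this paper we prove that both phases exist, and we confine the boundary between them to $V^2\asymp UD$, uniformly in $z$. We know of no earlier proof of Néel order in this model. We do not determine the critical ratio or the order of the transition.

Several ingredients come from earlier work. We bound the energy by completing squares, as is done for other fermion systems in Refs. [11]. The first squares play the role of the Schrieffer–Wolff transformation [12]. The logarithmic enhancement of the staggered RKKY coupling is familiar from perturbation theory [5]. For the paramagnet we decouple the hopping with Grassmann fields [13] and exclude zeros of the partition function one block at a time, in the spirit of Asano contractions [14], which were applied to fermions in Ref. [15].

## II. Methodology

The Hamiltonian on $N$ sites is

$$
H=\sum_{xy}t_{xy}d_x^\dagger d_y+\sum_xH_x,\qquad H_x=V(d_x^\dagger f_x+f_x^\dagger d_x)+hQ_x,\qquad h=\frac U2, \tag{1}
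$$

with $U,V>0$. Here $d_x,f_x$ are spinors and spin sums are implicit. The operator $Q_x$ projects on the empty and doubly occupied $f$ states. Since $hQ_x=U(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)+U/4$, this is the particle-hole symmetric model. We work in the full Fock space.

A finite tree is dominated by its boundary. We therefore represent the Bethe lattice by a sequence of bipartite $z$-regular graphs, $z\ge3$, with two properties:

1. The length of the shortest cycle (the girth) tends to infinity.
2. Apart from the simple eigenvalues $\pm z$, the spectrum of the adjacency matrix $A$ lies in $[-0.95z,\,0.95z]$.

Such sequences exist for every $z\ge 3$. A random bipartite regular graph has its nontrivial eigenvalues below $2\sqrt{z-1}+o(1)$ in modulus with probability tending to one, and it exceeds any fixed girth with probability bounded away from zero [16].

We take $t=-DA/(2\sqrt{z-1})$ and write $\eta_x=\pm1$ for the sublattice sign. Let $\epsilon_k$ and $u_k$ be the eigenvalues and real orthonormal eigenvectors of $t$. For $\epsilon_k\neq0$ we choose them so that $u_{\bar k}=\eta u_k$ belongs to $-\epsilon_k$.

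By property 1, each moment $(t^n)_{xx}$ eventually equals its value on the tree. Hence $F(t)_{xx}\to\int F\rho$, uniformly in $x$, for every bounded piecewise continuous $F$. The density is [17]

$$
\rho(\epsilon)=\frac{2z(z-1)}{\pi D}\,\frac{\sqrt{1-\epsilon^2/D^2}}{z^2-4(z-1)\epsilon^2/D^2},\qquad |\epsilon|\le D. \tag{2}
$$

As $z\to\infty$ this becomes the semicircle of Ref. [2]. We only need that $\rho\le C/D$ and $|\rho(\epsilon)-\rho_0|\le C\epsilon^2/D^3$, where $\rho_0=2(z-1)/(\pi zD)$.

Throughout, $C$ denotes an absolute constant that may change from line to line. The symbols $o(1)$ and $o(N)$ refer to $N\to\infty$ at fixed $U,V,z$, uniformly in the state.

With $\boldsymbol\tau$ the Pauli matrices, the order parameter $m_N$ is defined by

$$
\mathbf m_x=f_x^\dagger\boldsymbol\tau f_x,\qquad \mathbf M=\sum_x\eta_x\mathbf m_x,\qquad m_N^2=\langle\mathbf M^2\rangle/N^2. \tag{3}
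$$

Addition of angular momenta gives $m_N^2\le1+4/N$. The relevant scales are

$$
\Delta=\frac{2V^2}U,\qquad W=\min(h,D),\qquad L=\ln\frac W\Delta,\qquad \gamma=\frac{V^2}{U+V}. \tag{4}
$$

Physically, $\Delta$ is the field that a saturated moment exerts on the band, and $\gamma$ measures the gap of an isolated site. We also need the energy per site through second order in $V$,

$$
e_2=-\int\rho(\epsilon)\Big[|\epsilon|+\frac{V^2}{h+|\epsilon|}\Big]d\epsilon .
$$

## III. Magnetic order

### A. Phase diagram

Our first result concerns weak hybridization.

**Theorem 1.** *There is an absolute constant $L_0$ such that, if $L\ge L_0$, every state satisfies*

$$
\frac{\langle H\rangle}N\ge e_2-\rho_0\Delta^2L\,m_N^2-C\frac{\Delta^2\sqrt L}D-o(1), \tag{5}
$$

*while the ground state energy satisfies*

$$
\frac{E_0}N\le e_2-\rho_0\Delta^2L+C\frac{\Delta^2}D+o(1). \tag{6}
$$

*Consequently, in every sequence of ground states,*

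$$
\liminf_{N\to\infty}m_N^2\ge1-\frac C{\sqrt L},\qquad \frac{E_0}N=e_2-\rho_0\Delta^2L\,[1+O(L^{-1/2})]+o(1). \tag{7}
$$

The spin symmetry is thus broken spontaneously, and the moment saturates as $V\to0$. Equation (6) is the Hartree–Fock bound, so (7) also proves that this approximation gives the exact leading magnetic energy.

The order survives at positive temperature $T$. The Gibbs state has energy at most $E_0+TN\ln16$, so the bound on $m_N^2$ is lowered by at most $T\ln16/(\rho_0\Delta^2L)$.

Our second result concerns strong hybridization and holds on any lattice. Let $E(b)$ be the ground state energy of $H(b)=H-bM^z$.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $t$ be any Hermitian matrix with operator norm $\|t\|\le D$, and let the signs $\eta_x$ be arbitrary. If $\gamma\ge C_0D$, then for all real $b$*

$$
0\le E(0)-E(b)\le CNb^2/\gamma. \tag{8}
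$$

Together the two theorems locate the phase boundary.

**Corollary.** *There are absolute constants $c_1,C_1>0$ such that, for all $z\ge3$, all $U\ge D$, and every sequence of ground states,*

$$
\liminf m_N^2\ge\tfrac12\quad\text{if }V^2\le c_1UD,\qquad\qquad \lim m_N^2=0\quad\text{if }V^2\ge C_1UD. \tag{9}
$$

*Proof.* In the first case $L\ge\ln(1/4c_1)$, and (7) applies when $c_1$ is small.

In the second case $\gamma\ge\min(V^2/2U,V/2)\ge C_0D$ when $C_1$ is large. The finite graph has eigenvalues outside $[-D,D]$. Moving them to $\pm D$ changes $t$ by $o(N)$ in trace norm, by (2). Hence (8) holds up to $o(N)$.

We now use trial states of the type introduced in Ref. [18]. Let $\psi$ be a ground state and put $\hat m=M^z/N$. Only the on-site hybridization fails to commute with $\hat m$, so

$$
\langle\hat m(H-E_0)\hat m\rangle=\tfrac12\langle[\hat m,[H,\hat m]]\rangle=O(V/N).
$$

For $b>0$, insert $(1\pm\hat m)\psi$ in the inequalities $H(\pm b)\ge E(b)$ and add the results. The two squared norms sum to at most 4, so

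$$
4bN\langle\hat m^2\rangle\le4[E(0)-E(b)]+O(V/N). \tag{10}
$$

Thus $\limsup\langle\hat m^2\rangle\le Cb/\gamma$ for every $b>0$. By spin rotation the same holds for the other two components. ∎

### B. Staggered magnetization

We prove (5) here and (6) in the Appendix. We set $D=1$, so that $\Delta\le1$. By linearity it suffices to consider a pure state $\psi$.

**Step 1: the charge fluctuations.** Write $f_{x\sigma}=p_{x\sigma}+q_{x\sigma}^\dagger$, where $p_\sigma=n_{-\sigma}f_\sigma$ and $q_\sigma=(1-n_{-\sigma})f_\sigma^\dagger$. Let $B_x=\mathbf m_x\cdot\boldsymbol\tau$. On one site,

$$
p_\sigma p_{\sigma'}^\dagger=\tfrac12[(1-Q)-B]_{\sigma\sigma'},\qquad q_\sigma q_{\sigma'}^\dagger=\tfrac12[(1-Q)+B]_{\sigma'\sigma},\qquad p_\sigma q_{\sigma'}^\dagger=0. \tag{11}
$$

Put $d_k=\sum_xu_k(x)d_x$, and define $p_k,q_k$ in the same way. Let

$$
\varphi_k=\frac h{h+|\epsilon_k|},\qquad v_k=\frac V{h+|\epsilon_k|}.
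$$

Let $d'_x$ be $d_x$ with its negative-energy components multiplied by $\varphi_k$. Let $d''_x$ be $d_x$ with its positive-energy components multiplied by $\varphi_k$. Define

$$
R_x=p_x^\dagger d'_x+d_x''^\dagger q_x^\dagger,\qquad
(a_k,\alpha_k)=\begin{cases}(d_k,\ v_kq_k^\dagger),&\epsilon_k>0,\\ (d_k^\dagger,\ -v_kp_k^\dagger),&\epsilon_k<0,\end{cases} \tag{12}
$$

and

$$
\mathcal T=\sum_k|\epsilon_k|(a_k+\alpha_k)^\dagger(a_k+\alpha_k).
$$

Zero modes do not contribute to $\mathcal T$. Using $Q_xR_x=R_x$ and $V(1-\varphi_k)=|\epsilon_k|v_k$, one obtains the identity

$$
H=-\sum_k|\epsilon_k|+\mathcal T+h\sum_x\Big|Q_x+\frac VhR_x\Big|^2-\sum_k|\epsilon_k|\alpha_k^\dagger\alpha_k-\Delta\sum_xR_x^\dagger R_x, \tag{13}
$$

where $|O|^2=O^\dagger O$. We discard the nonnegative third term.

Summed over spin, $\{q_k,q_k^\dagger\}=\sum_xu_k(x)^2(2-n_x)$ and $\{p_k,p_k^\dagger\}=\sum_xu_k(x)^2n_x$. Since $u_{\bar k}^2=u_k^2$,

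$$
\alpha_k^\dagger\alpha_k+\alpha_{\bar k}^\dagger\alpha_{\bar k}\le2v_k^2. \tag{14}
$$

From (11) and the tracelessness of $B$ in spin space,

$$
R_x^\dagger R_x=\tfrac12(1-Q_x)(d_x'^\dagger d'_x+d''_xd_x''^\dagger)-\tfrac12(d_x'^\dagger B_xd'_x+d_x''^\dagger B_xd''_x). \tag{15}
$$

Now fix the cutoff $\Lambda=\Delta\sqrt L$, and call a mode *active* if $|\epsilon_k|>\Lambda$. There are at most $C\Lambda N+o(N)$ inactive modes. Let $\mathcal N=\sum_{\rm active}a_k^\dagger a_k$.

The first term of (15), summed over $x$, is at most $\sum_k\varphi_k^2+\frac12\mathcal N+C\Lambda N+o(N)$. Moreover $|\epsilon_k|v_k^2+\Delta\varphi_k^2=V^2/(h+|\epsilon_k|)$. The constants therefore add up to $Ne_2+o(N)$, and

$$
H\ge Ne_2+\mathcal T+\Delta\mathcal S-C\Delta(\mathcal N+\Lambda N)-o(N),\qquad
\mathcal S=\tfrac12\sum_x(d_x'^\dagger B_xd'_x+d_x''^\dagger B_xd''_x). \tag{16}
$$

**Step 2: the exchange term.** Split $d'$ and $d''$ into their inactive, positive active and negative active parts. Put $B^+=B$ and $B^-=-B^T$, with the transpose taken in spin space. Since $B$ is traceless, the two fermion operators in $\mathcal S$ can be interchanged without producing a constant.

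Consider a term that does not join the positive and negative active parts. It can be written as $\sum_xO_x^\dagger B_x^\pm O'_x$, where each of $O,O'$ is either inactive or a combination of active $a_k$. In both cases $\sum_xO_x^\dagger O_x\le\mathcal N+C\Lambda N+o(N)$. By the Cauchy–Schwarz inequality, these terms can be absorbed in the error of (16).

The remaining terms create or destroy a particle-hole pair. In the rest of this section $k$ and $l$ are active modes of opposite sign. The pair terms equal

$$
\sum_k|\epsilon_k|(a_k^\dagger X_k+X_k^\dagger a_k),\qquad X_k=\sum_xu_k(x)B_x^\pm b_{kx}^\dagger,\qquad b_{kx}=\sum_l\frac{g_{kl}\,u_l(x)}{|\epsilon_k|+|\epsilon_l|}\,a_l. \tag{17}
$$

Here $g_{kl}=(\varphi_k+\varphi_l)/2\le1$, and $\pm$ is the sign of $\epsilon_k$. Each pair has been shared between its two modes in the ratio $|\epsilon_k|:|\epsilon_l|$.

We want to replace $a_k$ by $a_k+\alpha_k$ in (17). To estimate the difference, write

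$$
\frac1{|\epsilon_k|+|\epsilon_l|}=\int_0^\infty e^{-s|\epsilon_k|}e^{-s|\epsilon_l|}\,ds .
$$

This expresses $b_{kx}$ through the operators $a_x(s)=\sum_lu_l(x)e^{-s|\epsilon_l|}\lambda_la_l$, with $\lambda_l=1$ or $\varphi_l$. Each of them obeys $\sum_xa_x(s)^\dagger a_x(s)\le\mathcal N$.

In $\sum_k|\epsilon_k|\alpha_k^\dagger X_k$, the operator $a_x(s)^\dagger$ can be moved to the far left, since it anticommutes with $\alpha_k^\dagger$ and commutes with $B_x$. Also $\|\sum_y\kappa_yq_{y\sigma}\|^2\le\sum_y|\kappa_y|^2$ for any numbers $\kappa_y$, and likewise for $p$. Hence

$$
\Big|\sum_k|\epsilon_k|\langle\alpha_k^\dagger X_k\rangle\Big|\le C\sqrt{N\langle\mathcal N\rangle}\int_0^\infty ds\,\max_x\Big[\sum_ku_k(x)^2\epsilon_k^2v_k^2e^{-2s|\epsilon_k|}\Big]^{1/2}. \tag{18}
$$

The bracket is at most $V^2e^{-2s\Lambda}$. By (2), its limit as $N\to\infty$ is at most $CV^2h\min\{(sh)^{-1},(sh)^{-3}\}$. By dominated convergence the integral is at most $C\sqrt\Delta+o(1)$. Thus (18) is at most $C(\langle\mathcal N\rangle+\Delta N)+o(N)$, which is again absorbed in the error of (16).

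**Step 3: the RKKY interaction.** Let $0<\delta\le\frac12$. Completing the square between $(1-\delta)\mathcal T$ and the modified pair term gives the lower bound

$$
-\frac{\Delta^2}{1-\delta}\sum_k|\epsilon_k|X_k^\dagger X_k .
$$

We bound $X_k^\dagger X_k$ by $\{X_k^\dagger,X_k\}$. For spin operators $O,O'$ we have $\{Ob,O'b'^\dagger\}=OO'\{b,b'^\dagger\}-[O,O']b'^\dagger b$. Spins on different sites commute, and $\mathrm{tr}\,B_x^\pm B_y^\pm=2\mathbf m_x\cdot\mathbf m_y$. Therefore

$$
\sum_k|\epsilon_k|\langle X_k^\dagger X_k\rangle\le\sum_{xy}K_{xy}\langle\mathbf m_x\cdot\mathbf m_y\rangle+C\sum_{k,x}|\epsilon_k|u_k(x)^2\|b_{kx}\psi\|^2, \tag{19}
$$

with the positive semidefinite kernel

$$
K_{xy}=2\sum_{\epsilon_k>\Lambda,\ \epsilon_l<-\Lambda}\frac{g_{kl}^2}{|\epsilon_k|+|\epsilon_l|}\,u_k(x)u_l(x)\,u_k(y)u_l(y). \tag{20}
$$

The Cauchy–Schwarz inequality in $s$ bounds $|\epsilon_k|\|b_{kx}\psi\|^2$ by $\int e^{-s\Lambda}\|a_x(s)\psi\|^2ds$, averaged over the two choices of $\lambda_l$. Since $\sum_ku_k(x)^2\le1$, the last term of (19) is at most $C\langle\mathcal N\rangle/\Lambda$.

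It remains to control $\mathcal N$. By (14) and $\int\rho\,v^2\le C\Delta$,

$$
\mathcal N\le2\mathcal T/\Lambda+C\Delta N+o(N).
$$

As $\Lambda\ge\Delta$, the errors collected so far total at most $C_2\Delta(\langle\mathcal T\rangle/\Lambda+\Lambda N)+o(N)$, with $C_2$ absolute. Choose $\delta=C_2\Delta/\Lambda=C_2/\sqrt L$, which is at most $\frac12$ for large $L_0$. The unused energy $\delta\mathcal T$ cancels the first error, and we arrive at

$$
\langle H\rangle\ge Ne_2-\Big(1+\frac C{\sqrt L}\Big)\Delta^2\sum_{xy}K_{xy}\langle\mathbf m_x\cdot\mathbf m_y\rangle-C\Delta^2\sqrt L\,N-o(N). \tag{21}
$$

**Step 4: only the staggered mode is enhanced.** We claim that

$$
\sum_{xy}K_{xy}\langle\mathbf m_x\cdot\mathbf m_y\rangle\le N(\rho_0L\,m_N^2+C)+o(N). \tag{22}
$$

Together with (21), this proves (5).

By orthogonality, $K$ annihilates the uniform vector. When $K$ acts on $\eta$, only $l=\bar k$ contributes. Hence $(K\eta)_x=\eta_x(\kappa+o(1))$, where

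$$
\kappa=\int_\Lambda^1\rho(\epsilon)\,\frac{h^2}{(h+\epsilon)^2}\,\frac{d\epsilon}\epsilon\le\rho_0L+C.
$$

Let $\Pi$ project on the orthogonal complement of these two vectors. In operator norm,

$$
K=\kappa\,\eta\eta^T/N+\Pi K\Pi+o(1).
$$

The matrix $\mathcal C_{xy}=\langle\mathbf m_x\cdot\mathbf m_y\rangle$ is positive semidefinite, with trace at most $3N$. It therefore suffices to show that $\mathrm{Tr}\,K\mathcal C'\le CN+o(N)$, where $\mathcal C'=\Pi\mathcal C\Pi$. The entries of $\mathcal C'$ are bounded by 12.

For $\omega>0$ put $G_\omega=\omega/(\omega^2+t^2)$, and let $\mathcal G_\omega$ be the matrix with entries $(G_\omega)_{xy}^2$. Like $K$, it is a combination with nonnegative coefficients of the rank-one matrices $(u_ku_l)(u_ku_l)^T$. Restricting the following integral to $\omega\ge\max(|\epsilon_k|,|\epsilon_l|)$ shows that

$$
\int_\Lambda^\infty\frac{\omega^2\,d\omega}{(\omega^2+\epsilon_k^2)(\omega^2+\epsilon_l^2)}\ge\frac1{4(|\epsilon_k|+|\epsilon_l|)} .
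$$

Hence $K\le4\int_\Lambda^\infty\mathcal G_\omega\,d\omega$ as matrices.

Let $A_r$ count the non-backtracking walks of length $r$. The relations $A_2=A^2-z$ and $A_{r+1}=AA_r-(z-1)A_{r-1}$ for $r\ge2$ give

$$
\sum_{r\ge0}u^rA_r=(1-u^2)\,[1-uA+(z-1)u^2]^{-1}. \tag{23}
$$

Put $\zeta=\sqrt{1+\omega^2}-\omega$ and $w=\zeta^2/(z-1)$. On the infinite tree, take $u=i\sqrt w$. The bracket in (23) becomes $2\zeta(\omega+it)$. Since $G_\omega=\mathrm{Re}\,(\omega+it)^{-1}$, the matrix $\mathcal G_\omega$ on the tree equals

$$
\widehat{\mathcal G}_\omega=\Big(\frac{2\zeta}{1+w}\Big)^2\sum_{r\ \rm even}w^rA_r. \tag{24}
$$

This series also converges on the finite graph, because $w(z-1)<1$. There we sum it using (23) with $u=\pm w$. We have $zw\le1+(z-1)w^2$, so by property 2 the bracket in (23) is at least $0.05$ on the range of $\Pi$. Thus

$$
\|\Pi\widehat{\mathcal G}_\omega\Pi\|\le80\zeta^2,
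$$

and the right side has a finite integral over $0<\omega<\infty$.

Finally we compare $\mathcal G_\omega$ with $\widehat{\mathcal G}_\omega$ on the finite graph. Both have nonnegative entries. Their entries at any bounded distance converge to the tree values, by polynomial approximation and property 1. Their row sums converge to the row sum on the tree, by (2) for $\mathcal G_\omega$ and by counting walks for $\widehat{\mathcal G}_\omega$. It follows that

$$
\max_x\sum_y|(\mathcal G_\omega-\widehat{\mathcal G}_\omega)_{xy}|\to0 .
$$

This quantity is at most $2/\omega^2$, so it may be integrated over $\omega\ge\Lambda$. We conclude that

$$
\mathrm{Tr}\,K\mathcal C'\le4\int_\Lambda^\infty80\zeta^2\,d\omega\cdot3N+o(N)\le CN+o(N).
$$

This proves (22), and with it (5). ∎

## IV. Screened moments at strong hybridization

We now prove Theorem 2. We write the partition function as a Gaussian Grassmann integral of local factors close to one, and show that each factor changes the integral by a bounded ratio.

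### A. A bound on Grassmann integrals

Let $\langle\!\langle\cdot\rangle\!\rangle$ be a normalized Gaussian average over finitely many Grassmann generators $\xi_i$. Suppose its antisymmetric covariance $\Gamma$ satisfies $\|\Gamma\|\le1$. For antisymmetric $\Phi$ write $[\Phi]=\frac12\sum\Phi_{ij}\xi_i\xi_j$. By Wick's theorem,

$$
\langle\!\langle e^{[\Phi]}\rangle\!\rangle^2=\det(1-\Phi\Gamma),
$$

which is nonzero if $\|\Phi\|<1$.

Put $\xi(v)=\sum v_i\xi_i$. For a polynomial $X$, let $\|X\|_*$ be the infimum of $\sum_j|\lambda_j|2^{n_j}$ over all representations $X=\sum_j\lambda_j\xi(v_{j1})\cdots\xi(v_{jn_j})$ with unit vectors $v_{ji}$. This norm is submultiplicative.

**Lemma.** *Divide the generators into blocks $I$. Suppose each block carries a matrix $\Phi_I$ with $\|\Phi_I\|\le\frac12$ and an even polynomial $X_I$ with $\|X_I\|_*\le\frac12$, both in its own generators. Then*

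$$
\Big\langle\!\!\Big\langle\prod_Ie^{[\Phi_I]}(1+X_I)\Big\rangle\!\!\Big\rangle=\Big\langle\!\!\Big\langle\prod_Ie^{[\Phi_I]}\Big\rangle\!\!\Big\rangle\prod_I(1+w_I),\qquad|w_I|\le\tfrac12 .
$$

*If the $X_I$ depend analytically on a parameter, so do the $w_I$.*

*Proof.* Insert the factors $1+X_I$ one at a time. We show by induction that the average stays nonzero when each block not yet treated is given an extra factor $e^{[\Psi_I]}$ with $\|\Psi_I\|\le\frac14$. At the start this holds because the total matrix is block diagonal, with norm at most $\frac34$.

Let $I$ be the next block, and fix the $\Psi$ of the later blocks. Let $\mathcal L(X)$ be the current average with $X$ inserted. For orthonormal $v_1,\dots,v_{2n}$ in block $I$, the form $\zeta\sum_j\xi(v_{2j-1})\xi(v_{2j})$ has a matrix of norm $|\zeta|$. By the induction hypothesis, the polynomial

$$
\zeta\mapsto\mathcal L\Big(\prod_{j=1}^n\big[1+\zeta\,\xi(v_{2j-1})\xi(v_{2j})\big]\Big)
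$$

has no zero in $|\zeta|\le\frac14$. Its coefficient of $\zeta^n$ is therefore at most $4^n$ times its constant term in modulus:

$$
|\mathcal L(\xi(v_1)\cdots\xi(v_{2n}))|\le2^{2n}|\mathcal L(1)|.
$$

By Gram–Schmidt orthogonalization this extends to arbitrary unit vectors. Hence $|\mathcal L(X_I)|\le\frac12|\mathcal L(1)|$, which completes the induction. The numbers $w_I$ are the ratios $\mathcal L(X_I)/\mathcal L(1)$ at $\Psi=0$. ∎

### B. The isolated site

The sixteen levels of $H_x$ are:

- $h/2\pm\sqrt{h^2/4+4V^2}$, each simple;
- $h/2\pm\sqrt{h^2/4+V^2}$, each fourfold;
- $0$ and $h$, each threefold.

The ground state $\Omega$ is a singlet of even fermion parity. The gap is at least $3V^2/(h+3V)\ge\gamma$. Shift $H_x$ so that $\Omega$ has energy zero, and call its eigenstates $|\mu\rangle$ and its levels $E_\mu$. With $y_\mu=\sqrt{E_\mu+\gamma}$, we claim that

$$
V|\langle\mu|f_\sigma|\nu\rangle|\le Cy_\mu y_\nu. \tag{25}
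$$

If $V\ge U$, this follows from $V\le2\gamma$. If $V\le U$, then $\Delta\le4\gamma$. Completing the square as in (13), with $d'=d''=d$, gives $\frac h2Q\le H_x+C\Delta$. Hence $V\|Q|\mu\rangle\|\le C\sqrt\gamma\,y_\mu$. Since $f=Qf+fQ$, (25) follows.

### C. The hopping

Let $\beta=n\ell$, and divide each of the $n$ intervals into $P$ steps of length $\delta\tau=\ell/P$. Let $c_i$ be the Majorana components of the $d$ operators, four per site, with $\{c_i,c_j\}=2\delta_{ij}$. Up to a constant, the hopping term is $H_t=\frac12\sum\Theta_{ij}c_ic_j$, with $\Theta$ antisymmetric and $\|\Theta\|\le D$.

For each step $r$ introduce generators $\xi_{ri}$ that anticommute with the fermion operators. Their covariance is $\Theta/D$ within a step and zero between steps. Put $\chi_r=\sqrt{D\delta\tau}\,\xi_r$. Then

$$
\langle\!\langle e^{\chi_r\cdot c}\rangle\!\rangle=1-\delta\tau H_t+O(\delta\tau^2),
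$$

and $e^{\chi_r\cdot c}$ factorizes over sites. By the Trotter formula, $Z(b)=\mathrm{Tr}\,e^{-\beta H(b)}$ is, up to a factor independent of $b$, the limit as $P\to\infty$ of

$$
Z_P(b)=\Big\langle\!\!\Big\langle\mathrm{Tr}\prod_{j=1}^n\prod_x\mathcal A_{xj}\Big\rangle\!\!\Big\rangle,\qquad
\mathcal A_{xj}=\prod_{r=1}^Pe^{-\delta\tau(H_x-b\eta_xm_x^z)}e^{\chi_r\cdot c}. \tag{26}
$$

Later times stand to the left. Only the variables of site $x$ and interval $j$ appear in $\mathcal A_{xj}$.

Let $Y_r=\chi_1+\dots+\chi_r$. The commutator $[\chi\cdot c,Y\cdot c]=-2\chi\cdot Y$ is central, so

$$
e^{\chi_r\cdot c}=e^{-\chi_r\cdot Y_{r-1}}\,e^{Y_r\cdot c}\,e^{-Y_{r-1}\cdot c}.
$$

The operator $[H_x,c_i]$ is $V$ times a linear combination of $f$ and $f^\dagger$, and thus anticommutes with every $c_j$. The conjugation of $H_x$ by $e^{Y_r\cdot c}$ therefore stops at first order, and

$$
\mathcal A_{xj}=e^{[\Phi]}\,e^{Y_P\cdot c}\prod_{r=1}^Pe^{-\delta\tau(H_x+\mathcal Y_r)},\qquad
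\mathcal Y_r=\sum_iY_{ri}[H_x,c_i]-b\eta_xm_x^z. \tag{27}
$$

Here $[\Phi]=-\sum_r\chi_r\cdot Y_{r-1}$, so $\|\Phi\|\le D\ell$. Also $\|Y_{ri}\|_*\le2\sqrt{D\ell}$. By (25), for complex $b$,

$$
\|(\mathcal Y_r)_{\mu\nu}\|_*\le\varepsilon\,y_\mu y_\nu,\qquad\varepsilon=C\big(\sqrt{D\ell}+|b|/\gamma\big).
$$

Let $\mathsf E=\mathrm{diag}(E_\mu)$. Expand the product in (27) in its Dyson series. The norm of each entry of its difference from $e^{-\ell H_x}$ is then bounded by the corresponding entry of

$$
e^{-\ell(\mathsf E-\varepsilon yy^T)}-e^{-\ell\mathsf E}. \tag{28}
$$

Since $yy^T\le16(\mathsf E+\gamma)$, the first exponential has norm at most $e^{\gamma\ell}$ for all complex $\varepsilon$ with $|\varepsilon|\le\frac1{16}$. By the Schwarz lemma, (28) has norm at most $32e^{\gamma\ell}\varepsilon$ in that range. This bound does not involve the high levels, which makes the result uniform in $U$. We obtain

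$$
\mathcal A_{xj}=e^{[\Phi]}\big(|\Omega\rangle\langle\Omega|+\mathcal R\big),\qquad\|\mathcal R_{\mu\nu}\|_*\le C\big(e^{-\gamma\ell}+e^{\gamma\ell}\varepsilon\big). \tag{29}
$$

It remains to turn the trace into a Gaussian average. After a parity-preserving unitary transformation on each site, we may take $\Omega$ to be the Fock vacuum. Insert fermionic coherent states between the intervals. This replaces $\mathcal A_{xj}$ by its kernel $\langle\theta_{xj}|\mathcal A_{xj}|\theta_{x,j-1}\rangle$, with $\theta_{x0}=-\theta_{xn}$. The new variables are Gaussian, with unit covariance between $\theta_{xj}$ and $\bar\theta_{xj}$. The total covariance still has norm at most one.

Let block $(x,j)$ consist of $\bar\theta_{xj}$, $\theta_{x,j-1}$, and the $\xi$ of that site and interval. The kernel of $|\Omega\rangle\langle\Omega|$ is 1. The kernel of any $|\mu\rangle\langle\nu|$ is a polynomial in eight generators with norm at most $C$. Each block therefore contributes $e^{[\Phi]}(1+X)$, with $X$ even and $\|X\|_*$ bounded as in (29).

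First fix $\gamma\ell$ to be a large absolute constant. Then take $D/\gamma\le1/C_0$ and $|b|\le c_0\gamma$, with $1/C_0$ and $c_0$ small absolute constants. The hypotheses of the Lemma now hold for all $n$, $P$ and $N$.

It follows that $Z_P(b)$ is a nonzero constant times $e^{F(b)}$, where $F=\sum_I\ln(1+w_I)$ is analytic and $|F|\le nN\ln2$ for $|b|\le c_0\gamma$. The Schwarz lemma gives

$$
|F(b)+F(-b)-2F(0)|\le CnNb^2/\gamma^2 .
$$

For real $b$, let $P\to\infty$ and use $Z(b)=Z(-b)$, which holds by spin reversal. Then divide by $\beta=n\ell$ and let $n\to\infty$. This gives the upper bound in (8) for $|b|\le c_0\gamma$. For larger $|b|$ it follows from $E(0)-E(b)\le N|b|$. The lower bound holds because $E(b)$ is even and concave. ∎

## V. Conclusions

We have proved that the half-filled PAM on the Bethe lattice has both phases of Doniach's picture. For $U\ge D$, every change between them occurs in the range $c_1UD\le V^2\le C_1UD$. The bounds hold at each connectivity $z\ge3$ and are uniform in $z$, so they persist in the limit $z\to\infty$ considered in Ref. [2].

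At weak hybridization, a state without Néel order misses an energy $\rho_0\Delta^2L$ per site, and everything else it can gain is smaller by a factor of order $L^{-1/2}$. This proves an observation of Ref. [2]: magnetic order preempts the regime in which a paramagnet would have an exponentially small Kondo scale.

Several questions remain open. We have not evaluated $c_1$ and $C_1$, and our estimates would place them far from the numerical ratio. We have not shown that the transition is unique or continuous. For $U\ll D$ both theorems remain valid, but the two regions they cover no longer scale in the same way. Finally, Step 4 uses the spectral gap of the graph, so Néel order of the PAM on $\mathbb Z^d$ does not follow from our argument.

## Appendix: The Hartree–Fock bound

We prove (6), with $D=1$, using the fully polarized Hartree–Fock state considered in Ref. [2]. On each site $Q_x\le1-\eta_xm_x^z$. Substituting this in (1) bounds $H$ from above by a quadratic Hamiltonian.

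For each spin and each pair of eigenvalues $\pm\epsilon$, the one-particle matrix has a $4\times4$ block. Its determinant at imaginary frequency $i\omega$ is

$$
(\omega^2+V^2)^2+\omega^2h^2+\epsilon^2(\omega^2+h^2).
$$

The eigenvalues are thus $\pm E_1,\pm E_2$, with $E_1^2+E_2^2=\epsilon^2+h^2+2V^2$ and $E_1E_2=h\sqrt{\epsilon^2+\Delta^2}$. Hence

$$
(E_1+E_2)^2=(h+|\epsilon|)^2+2Y,\qquad Y=V^2+h\big(\sqrt{\epsilon^2+\Delta^2}-|\epsilon|\big)\le2V^2. \tag{A1}
$$

Filling the negative levels gives $E_0/N\le h-\int\rho\,(E_1+E_2)+o(1)$. Using $\sqrt{s^2+2Y}\ge s+Y/s-Y^2/(2s^3)$, we find

$$
\frac{E_0}N\le e_2-\int\rho(\epsilon)\frac h{h+|\epsilon|}\big(\sqrt{\epsilon^2+\Delta^2}-|\epsilon|\big)d\epsilon+\int\frac{2V^4\rho(\epsilon)}{(h+|\epsilon|)^3}\,d\epsilon+o(1). \tag{A2}
$$

The last integral is at most $CV^4/h^2=C\Delta^2$.

In the first integral, the ranges $|\epsilon|<\Delta$ and $|\epsilon|>W$ contribute $O(\Delta^2)$. Between them,

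$$
\sqrt{\epsilon^2+\Delta^2}-|\epsilon|=\frac{\Delta^2}{2|\epsilon|}+O\Big(\frac{\Delta^4}{|\epsilon|^3}\Big),\qquad \frac{\rho(\epsilon)\,h}{h+|\epsilon|}=\rho_0+O\Big(\frac{|\epsilon|}W\Big).
$$

The first integral therefore equals $\rho_0\Delta^2L+O(\Delta^2)$, which proves (6). ∎
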